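\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Testing Quantile Forecast Optimality without Outcomes:\\ A Law of Iterated Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Optimal mean forecasts of a fixed event form a martingale, which is the basis of the usual tests of forecast revisions. This paper determines exactly what replaces that property for quantile forecasts. For any finite number of levels and horizons, forecasts are optimal for some continuous outcome and some flow of information if and only if each level lies in an interval computed from later forecasts by a finite backward recursion. With one level, the sequences of conditional quantiles of strictly increasing distributions are precisely the martingales under equivalent measures, and their optimality cannot be tested without outcomes. With several levels the law has testable content. We give a test that uses no outcomes, controls size in finite samples under arbitrary dependence, and is consistent against every stationary ergodic violation of the law. No valid test has power against forecasts that obey the law. Extensions cover partly observed outcomes and asymmetric power losses, among which only the quadratic ones restrict revisions.
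\end{abstract}

\section{Introduction}

A quantile forecast is usually revised several times before its target is realised. This is true of value-at-risk (VaR), of growth-at-risk (Adrian et al., 2019) and of central bank fan charts. The outcome may arrive years later, and may then be revised itself. For mean forecasts, much can be learned without it. Optimal forecasts of a fixed event form a martingale, so revisions are unpredictable (Nordhaus, 1987) and second moments obey bounds across horizons. Several of these bounds can be tested with forecasts alone (Patton and Timmermann, 2012).

This approach rests on iterated expectations, which fail for quantiles. Fosten, Gutknecht and Pohle (2023) test multi-horizon quantile forecasts through one Mincer-Zarnowitz (MZ) regression for each level and horizon. They also carry over one of the Patton-Timmermann bounds, the monotonicity of expected loss. Both procedures need the outcomes. Their work leaves open a basic question: what does optimality imply about the way quantile forecasts are revised?

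The main result of this paper answers this question for any finite set of levels and horizons. The later forecasts of a target determine a lower and an upper bound on the conditional coverage of each earlier forecast. The bounds come from a backward recursion that involves finitely many conditional expectations and maxima. Forecasts are optimal for some outcome exactly when every nominal level lies between its bounds. The conditional distributions can be taken strictly increasing exactly when every level lies in the relative interior of its interval. No moment, stationarity or mixing condition is needed.

The content of this law depends sharply on the number of levels. With one level, the strict version only requires that an upward revision be possible whenever a downward one is, and conversely. This is the no-arbitrage condition of asset pricing, and it leaves none of the Patton-Timmermann bounds on the second moments of forecasts in force. With several levels and two horizons, the law is a short list of conditional moment inequalities. With more horizons, it cannot be reduced to conditions on smaller groups of horizons, even for prediction intervals.

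We then settle which violations can be detected. Our statistic is the smallest value that a sum of squared backtesting moments can take over all ways of filling in the missing outcomes. With a closed-form critical value, the test has finite-sample size control and is consistent against every stationary ergodic process that breaks the law. Against any process that obeys the law, no valid test has power above its level.

There are two extensions. The first allows partial or complete knowledge of the outcome. The second shows that, in the loss family of Elliott et al.\ (2005), optimality has testable implications for revisions only when the exponent is two. Two analytical applications follow. One gives a sharp bound on how often a prediction interval can jump. The other exhibits forecasts that satisfy the MZ and loss monotonicity hypotheses but are refuted by their own revisions.

As for earlier work, martingale restrictions are tested by Augenblick and Rabin (2021) for probabilities, and by Wilkinson and Ferro (2026) for complete predictive distributions. Finitely many quantiles do not determine such a martingale. Beno\^{\i}t and Dubra (2011), Yang and Zentefis (2024) and Kolotilin and Wolitzky (2024) describe the distributions of a posterior quantile after one signal, given the prior. We borrow the phrase `law of iterated quantiles' from Yang and Zentefis. Here there are many dates and levels, and the prior is unknown. Patton and Timmermann (2007) show that optimal forecast errors have their usual properties after a change of measure. Shmaya and Yariv (2016) obtain `anything goes' results for Bayesian updating in finite experiments.

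Our methods also have precedents. The dual condition in Theorem 1(b) is of a known type: see Ekeland et al.\ (2010) and Beresteanu et al.\ (2011) for latent-variable models, and de Oliveira and Lamba (2025) for dynamic choice with finitely many actions and states. Backward recursions with relative interiors appear in the martingale selection theorem of Rokhlin (2006), where the probability measure may be changed. To our knowledge, the finite recursion for quantiles, the exact strict version, the no-arbitrage characterisation and the results on testability are new.

Section 2 states the law and Section 3 develops the test. Sections 4 and 5 contain the extensions and applications, and Section 6 concludes. All proofs are in the appendix.

\section{Quantile Forecast Optimality across Horizons}

\subsection{Set-up}

Let $\widehat y_{\tau,t,h}$ be the forecast of the $\tau$-quantile of $y_t$ issued at time $t-h$, for $t\in\mathbb Z$, $h=1,\ldots,H$ and levels $0<\tau_1<\dots<\tau_K<1$. We call the $K$ forecasts with common $t$ and $h$ a \emph{fan}. At time $s$ the evaluator sees a finite-dimensional vector $O_s$. It contains all forecasts issued at $s$, and possibly other variables known to the forecaster. Write $\G_s=\sigma(O_r;r\le s)$. The outcomes and the forecaster's information are unknown.

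\begin{definition}[Rationalisability]
The law of $\{O_s\}$ is \emph{rationalisable} if it can be realised on a space with a filtration $\F_s\supset\G_s$ and an adapted process $\{y_t\}$, such that the distribution function $F_{t,h}$ of $y_t$ given $\F_{t-h}$ is continuous and
\begin{equation}\label{opt}
F_{t,h}(\widehat y_{\tau_k,t,h})=\tau_k\quad\text{a.s., for all } t,h,k.
\end{equation}
It is \emph{strictly rationalisable} if, in addition, every $F_{t,h}$ is strictly increasing on $\R$.
\end{definition}

Condition (\ref{opt}) is full optimality under the tick loss for a continuous outcome. In the strict case each forecast is the unique optimal one.

Fix a target $t$, which we suppress when possible. List its $d=HK$ forecasts in order of issue as $x_1,\ldots,x_d$, in any fixed order within a fan. Let $\tau_{(j)}$ and $h_{(j)}$ be the level and horizon of $x_j$, and put $\G^j=\G_{t-h_{(j)}}$. Define
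\[
a(y)=\big(1\{y\le x_j\}-\tau_{(j)}\big)_{j=1}^d,\qquad
\Delta=\conv\{a(y):y\in\R\},\qquad
g(\lambda)=\min_{y\in\R}\lambda'a(y).
\]
A \emph{bet} is a bounded random vector $\lambda$ whose $j$th entry is $\G^j$-measurable. It stakes $\lambda_j$ on the event $\{y_t\le x_j\}$ at the odds quoted by the forecaster. The payoff $\lambda'a(y_t)$ is unobserved, but the \emph{guaranteed payoff} $g(\lambda)$ depends only on the stakes and the forecasts.

\subsection{A Law of Iterated Quantiles}

Put $N_d=1$ and $N_{j-1}=2N_j^2$. For $\mu\in\R^{j-1}$ define the finite set
\[
B_j(\mu)=\big\{w'\mu/n:\ w\in\mathbb Z^{j-1},\ \|w\|_\infty\le N_j,\ n=1,\ldots,N_j\big\},
\]
with $B_1=\{0\}$. Starting from $g_d=g$, define for $j=d,\ldots,1$
\begin{equation}\label{rec}
f_j(\lambda)=\E[g_j(\lambda)\mid\G^j],\qquad
g_{j-1}(\mu)=\max_{b\in B_j(\mu)}f_j(\mu,b),
\end{equation}
where $\lambda\in\R^j$ and $\mu\in\R^{j-1}$. With $e_j=(0,\ldots,0,1)'\in\R^j$, the \emph{coverage bounds} of $x_j$ are
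\[
\underline\tau_j=\tau_{(j)}+f_j(e_j),\qquad
\overline\tau_j=\tau_{(j)}-f_j(-e_j).
\]
They depend only on the law of the observables.

Finally, let $\Lambda\subset\R^d$ consist of zero and of all vectors whose first non-zero entry is $\pm1$ and whose later entries satisfy $\lambda_i\in B_i(\lambda_1,\ldots,\lambda_{i-1})$. This set is finite and depends only on $d$. To obtain the bounds, (\ref{rec}) need only be evaluated at initial segments of elements of $\Lambda$.

\begin{theorem}[Law of iterated quantiles]\label{law}
Let $\{O_s\}$ have any law.

\noindent\textbf{(i)} The following are equivalent:
\begin{itemize}
\item[(a)] the law is rationalisable;
\item[(b)] $\E[g(\lambda)]\le0$ for every target and every bet;
\item[(c)] $\E[g(\lambda)]\le0$ for every target and every bet with values in $\Lambda$;
\item[(d)] $\underline\tau_j\le\tau_{(j)}\le\overline\tau_j$ a.s., for every target and $j=1,\ldots,d$.
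\end{itemize}
\textbf{(ii)} The law is strictly rationalisable if and only if, for every target and every $j$, almost surely
\begin{equation}\label{strict}
\underline\tau_j<\tau_{(j)}<\overline\tau_j\qquad\text{or}\qquad\underline\tau_j=\tau_{(j)}=\overline\tau_j .
\end{equation}
\textbf{(iii)} In either case, if $\{O_s\}$ is stationary (and ergodic), the outcome can be chosen so that $\{(O_t,y_t)\}$ is stationary (and ergodic).
\end{theorem}

The theorem removes two unknown objects, the outcome process and the forecaster's information, and leaves $2HK$ inequalities per target. The proof is constructive and builds the outcome whenever the inequalities hold. For $K=1$ and $H=2$, for example, (\ref{rec}) gives
\[
\underline\tau_1=\tau-\tau\Pr(x_2>x_1\mid\G^1),\qquad
\overline\tau_1=\tau+(1-\tau)\Pr(x_2<x_1\mid\G^1).
\]

\subsection{One Level, Two Horizons, Many Horizons}

In the example, (d) always holds, while (\ref{strict}) constrains only the possible signs of the revision. This remains true for all $H$.

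\begin{corollary}[One level]\label{one}
Let $K=1$. Every law is rationalisable. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] the law is strictly rationalisable;
\item[(b)] for each target and $j<H$, the probabilities $\Pr(x_{j+1}>x_j\mid\G^j)$ and $\Pr(x_{j+1}<x_j\mid\G^j)$ are a.s.\ both positive or both zero;
\item[(c)] for each target, $(x_j,\G^j)_{j\le H}$ is a martingale under some equivalent probability measure.
\end{itemize}
\end{corollary}

The level $\tau$ does not appear in (b) or (c). Any Gaussian vector with a non-singular covariance matrix, drawn independently across targets, satisfies (b). Optimal median forecasts can therefore have any drift and any serial correlation of revisions that such a vector allows.

For several levels, consider two fans for the same target, $q_k=\widehat y_{\tau_k,t,h}$ and $q^*_k=\widehat y_{\tau_k,t,h^*}$ with $h^*<h$. Put $\tau_0=0$, $\tau_{K+1}=1$, $q_0=q_0^*=-\infty$ and $q_{K+1}=q^*_{K+1}=\infty$.

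\begin{corollary}[Two horizons]\label{two}
If the law is rationalisable, all fans are strictly increasing in $k$, and for all $0\le i<k\le K+1$,
\begin{equation}\label{hall}
\sum_{l=0}^{K}(\tau_{l+1}-\tau_l)\Pr\big(q_i\le q_l^*,\ q^*_{l+1}\le q_k\mid\G_{t-h}\big)\le\tau_k-\tau_i\quad\text{a.s.}
\end{equation}
For $H=2$ these conditions are also sufficient.
\end{corollary}

The martingale property of mean forecasts can be checked on adjacent horizons. Nothing similar holds here.

\begin{corollary}[Many horizons]\label{many}
Let $K=2$. For any levels and any $H\ge2$, there is a stationary ergodic law that is not rationalisable, but becomes so when (\ref{opt}) is dropped at any one horizon.
\end{corollary}

\section{An Outcome-Free Test}

\subsection{Null Hypothesis and Test Statistic}

We test $H_0$, that the law of $\{O_s\}$ is rationalisable, against its complement $H_1$. The sample is $O_{1-H},\ldots,O_{P-1}$, which contains all forecasts of the targets $t=1,\ldots,P$.

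If outcomes were observed, a backtest would check that the centred hits $a_t(y_t)$ are orthogonal to instruments $\zeta_s$ known when the forecasts were made. Without outcomes, we still know that $a_t(y_t)\in\Delta_t$. This suggests the statistic
\begin{equation}\label{stat}
\widehat U=\min_{\pi_1\in\Delta_1,\ldots,\pi_P\in\Delta_P}\ \sum_{j=1}^{d}\Big\|\frac1{\sqrt P}\sum_{t=1}^P\zeta_{t-h_{(j)}}\pi_{t,j}\Big\|^2 .
\end{equation}
The constraint $\pi_t\in\Delta_t$ says that the numbers $\pi_{t,j}+\tau_{(j)}$ lie in $[0,1]$ and are weakly ordered like the forecasts, with equality at ties. So (\ref{stat}) is a convex quadratic programme in $PHK$ variables, and the recursion (\ref{rec}) never has to be computed. We reject at level $\alpha$ when
\[
\widehat U>\frac v\alpha,\qquad v=\frac{H(H+1)}2\sum_{k=1}^K\tau_k(1-\tau_k).
\]

Only inner products of the instruments enter (\ref{stat}). Following the idea behind consistent conditional moment tests (Bierens, 1982), a default choice is
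\begin{equation}\label{kernel}
\langle\zeta_s,\zeta_u\rangle=\sum_{\ell=1}^{\min(s,u)+H}2^{-\ell}\exp\Big(-\sum_{i=0}^{\ell-1}\|O_{s-i}-O_{u-i}\|^2\Big).
\end{equation}

\subsection{Assumptions and Validity}

\noindent\textbf{A1}: The instrument $\zeta_s$ is a measurable function of $O_{1-H},\ldots,O_s$ with values in a separable Hilbert space, and $\|\zeta_s\|\le1$.\medskip

\noindent\textbf{A2}: The process $\{O_s\}$ is strictly stationary and ergodic.\medskip

\noindent\textbf{A3}: There is a bounded process $\zeta_s^*=\zeta^*(O_s,O_{s-1},\ldots)$ such that $\|\zeta_s-\zeta^*_s\|\to0$ a.s., and the variables $\langle b,\zeta_0^*\rangle$, with $b$ ranging over the Hilbert space, are dense in $L^1(\G_0)$.\medskip

Only A1 is needed for size control. A2 and A3 are used for consistency. The choice (\ref{kernel}) satisfies A1 and A3 under every stationary law.

\begin{theorem}\label{test}
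\textbf{(i)} Under A1 and $H_0$, $\Pr(\widehat U>v/\alpha)\le\alpha$ for every $P$.

\noindent\textbf{(ii)} Under A1 to A3 and $H_1$, $\liminf_{P\to\infty}\widehat U/P>0$ almost surely. In particular, the rejection probability tends to one.
\end{theorem}

The critical value is conservative, and we do not claim that the test is efficient. In short samples one may prefer to choose a few bets, or a few of the inequalities (\ref{hall}). These are moment inequalities in observed variables, to which the procedure of Andrews and Soares (2010) applies under its usual conditions.

One might hope to detect more by assuming strictly increasing distributions and testing (\ref{strict}). The next result rules this out.

\begin{theorem}\label{complete}
Let the law of $\{O_s\}$ be rationalisable and let $\varepsilon\in(0,1)$. The forecasts can be modified, on an extension of the probability space, so that:
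\begin{itemize}
\item the new law is strictly rationalisable;
\item the forecasts of each target change with probability at most $\varepsilon$;
\item each new forecast is within $\varepsilon$ of the range of the old forecasts of its target.
\end{itemize}
Stationarity and ergodicity are preserved. Consequently, a test with level $\alpha$ under all strictly rationalisable laws rejects with probability at most $\alpha$ under every rationalisable law. The same holds within the class of stationary ergodic laws.
\end{theorem}

Together, Theorems \ref{test} and \ref{complete} divide the stationary ergodic laws into two classes. If the law of iterated quantiles fails, our test detects this with probability tending to one. If it holds, no valid test has power at any sample size. By Corollary \ref{one}, all single-level forecasts belong to the second class. This differs from the impossibility result of Bahadur and Savage (1956) for means, since it does not rely on rare large values.

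\section{Extensions}

\subsection{Partial Information about the Outcome}

Suppose that $O_t$ determines a non-empty closed interval $S_t$, possibly unbounded, that is known to contain $y_t$. Examples are a censored value, or a first release with a bound on later revisions. The null hypothesis is now that there are a filtration $\F_s\supset\G_s$ and an adapted process $y_t\in S_t$ with $\Pr(y_t\le\widehat y_{\tau_k,t,h}\mid\F_{t-h})=\tau_k$ for all $t,h,k$. Restrict $y$ to $S_t$ in the definitions of $\Delta$ and $g$, and add $O_P$ to the sample.

\begin{corollary}\label{partial}
With these changes, Theorem \ref{law}(i) and Theorem \ref{test} remain true.
\end{corollary}

The case $S_t=\{y_t\}$ is the setting with observed outcomes. There the test assesses optimality of the reported forecasts relative to the whole observed history, jointly over levels and horizons. It needs neither linearity of the MZ regression nor a mixing condition.

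\subsection{Other Loss Functions}

Elliott et al.\ (2005) consider the losses
\[
L(e)=\big(\tau1\{e\ge0\}+(1-\tau)1\{e<0\}\big)|e|^p,
\]
where $e$ is the outcome minus the forecast. Take one forecast per horizon. The case $p=1$ is covered by Corollary \ref{one} and Theorem \ref{complete}.

\begin{theorem}\label{power}
Let $p>1$, and let all forecasts lie in $[-c,c]$.

\noindent\textbf{(i)} Let $p\ne2$. For any law and any $\varepsilon\in(0,1)$, the forecasts can be modified within $[-c-\varepsilon,c+\varepsilon]$, with probability at most $\varepsilon$ for each target, so that they are optimal under $L$ for some bounded outcome process and some filtration containing $\{\G_s\}$.

\noindent\textbf{(ii)} Let $p=2$. The revisions $r=x_{j+1}-x_j$ of optimal forecasts satisfy
\[
\Gamma^{-1}\E[r^-\mid\G^j]\le\E[r^+\mid\G^j]\le\Gamma\,\E[r^-\mid\G^j],\qquad
\Gamma=\frac{\max(\tau,1-\tau)}{\min(\tau,1-\tau)}.
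\]
\end{theorem}

As in Theorem \ref{complete}, part (i) implies that no valid outcome-free test has power. Tests of revisions of point forecasts therefore depend on the exponent being exactly two.

\section{Applications}

\subsection{Value-at-Risk and Prediction Intervals}

For $K=2$, the only non-trivial inequalities in (\ref{hall}) are
\begin{align*}
(\tau_2-\tau_1)\Pr(q_2^*\le q_1\mid\G_{t-h})&\le\tau_1\Pr(q_1^*>q_1\mid\G_{t-h}),\\
(\tau_2-\tau_1)\Pr(q_1^*\ge q_2\mid\G_{t-h})&\le(1-\tau_2)\Pr(q_2^*<q_2\mid\G_{t-h}).
\end{align*}
The first implies
\begin{equation}\label{ratio}
\Pr(q_2^*\le q_1\mid\G_{t-h})\le\tau_1/\tau_2 .
\end{equation}
For VaR, the revised 2.5\% quantile can thus fall to or below the earlier 1\% quantile with conditional probability at most 0.4.

There is also a bound that does not depend on $H$, in the spirit of the upcrossing inequality of Dubins (1962). Take levels $\beta$ and $1-\beta$ with $\beta<1/3$, and consider the successive intervals $(q_1,q_2]$ reported for one target. Mark the first interval. Then mark each interval that is disjoint from the last marked one, and call this a \emph{jump}.

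\begin{corollary}\label{jumps}
Under any rationalisable law, the probability of at least $m$ jumps is at most $(2\beta/(1-\beta))^m$. For every $m\le H-1$ this bound is attained.
\end{corollary}

For 90\% intervals, two jumps have probability at most $4/361\approx0.011$. The forecast history of a single event can therefore give evidence against optimality before the event occurs.

\subsection{Different Models at Different Horizons}

Growth-at-risk forecasts often use a separate model for each horizon. As a simple example, let $y_t=u_{t-2}+w_{t-1}+e_t$, where $u$, $w$ and $e$ are independent Gaussian white noises with variances 1, 2 and 1. Suppose that the two-step model uses only $u$ and the one-step model only $w$:
\[
\widehat y_{\tau,t,2}=u_{t-2}+\sqrt3\,\Phi^{-1}(\tau),\qquad
\widehat y_{\tau,t,1}=w_{t-1}+\sqrt2\,\Phi^{-1}(\tau).
\]
Each forecast is the conditional quantile of $y_t$ given itself. Expected tick loss is smaller at the shorter horizon, by the factor $\sqrt{2/3}$. So the null hypotheses of both the basic MZ test and the monotonicity test of Fosten et al.\ (2023) are true at all levels.

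Now take the levels 0.1 and 0.5. The left side of (\ref{ratio}) equals $\Phi\big((u_{t-2}+\sqrt3\,\Phi^{-1}(0.1))/\sqrt2\big)$. It exceeds the bound 0.2 whenever $u_{t-2}>1.03$, which happens on about 15\% of dates. Our test therefore rejects with probability tending to one, without using any outcome. With either level alone, no valid outcome-free test has power.

\section{Conclusion}

The law of iterated quantiles gives all restrictions that optimality places on multi-horizon quantile forecasts when outcomes are unobserved. One quadratic programme tests them all, and nothing further is testable. In practice, revisions of a single quantile should not be read as evidence of irrationality, whereas revisions of a fan can be.

Two questions remain open. The set $\Lambda$ is very large, and we do not know the smallest set of stakes that suffices. It would also be useful to have less conservative critical values for the short samples common in macroeconomics.

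\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Adrian, T., N. Boyarchenko, and D. Giannone (2019). Vulnerable growth. \emph{American Economic Review} 109, 1263--1289.

Aliprantis, C. and K. Border (2006). \emph{Infinite Dimensional Analysis}, 3rd ed. Springer.

Andrews, D. and G. Soares (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica} 78, 119--157.

Augenblick, N. and M. Rabin (2021). Belief movement, uncertainty reduction, and rational updating. \emph{Quarterly Journal of Economics} 136, 933--985.

Bahadur, R. and L. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics} 27, 1115--1122.

Beno\^{\i}t, J.-P. and J. Dubra (2011). Apparent overconfidence. \emph{Econometrica} 79, 1591--1625.

Beresteanu, A., I. Molchanov, and F. Molinari (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica} 79, 1785--1821.

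Bierens, H. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.

Dalang, R., A. Morton, and W. Willinger (1990). Equivalent martingale measures and no-arbitrage in stochastic securities market models. \emph{Stochastics and Stochastics Reports} 29, 185--201.

de Oliveira, H. and R. Lamba (2025). Rationalizing dynamic choices. arXiv:2504.05251.

Dubins, L. (1962). Rises and upcrossings of nonnegative martingales. \emph{Illinois Journal of Mathematics} 6, 226--241.

Ekeland, I., A. Galichon, and M. Henry (2010). Optimal transportation and the falsifiability of incompletely specified economic models. \emph{Economic Theory} 42, 355--374.

Elliott, G., I. Komunjer, and A. Timmermann (2005). Estimation and testing of forecast rationality under flexible loss. \emph{Review of Economic Studies} 72, 1107--1125.

Fosten, J., D. Gutknecht, and M.-O. Pohle (2023). Testing quantile forecast optimality. arXiv:2302.02747.

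Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of Mathematics} 7, 1073--1082.

Kolotilin, A. and A. Wolitzky (2024). Distributions of posterior quantiles via matching. arXiv:2402.17142.

Nordhaus, W. (1987). Forecasting efficiency: concepts and applications. \emph{Review of Economics and Statistics} 69, 667--674.

Patton, A. and A. Timmermann (2007). Properties of optimal forecasts under asymmetric loss and nonlinearity. \emph{Journal of Econometrics} 140, 884--918.

Patton, A. and A. Timmermann (2012). Forecast rationality tests based on multi-horizon bounds. \emph{Journal of Business \& Economic Statistics} 30, 1--17.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Rokhlin, D. (2006). Martingale selection theorem for a stochastic sequence with relatively open convex values. arXiv:math/0602587.

Shmaya, E. and L. Yariv (2016). Experiments on decisions under uncertainty: a theoretical framework. \emph{American Economic Review} 106, 1775--1801.

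Steinwart, I. and A. Christmann (2008). \emph{Support Vector Machines}. Springer.

Wilkinson, T. and C. Ferro (2026). Calibrated probability forecast sequences and measure-valued martingales. arXiv:2606.31621.

Yang, K. H. and A. Zentefis (2024). Monotone function intervals: theory and applications. \emph{American Economic Review} 114, 2239--2270.
\par}

\section*{Appendix}
\appendix

Section A proves Theorem \ref{law}, using three lemmas whose proofs close that section. Section B proves the remaining results.

\section{Proof of the Law of Iterated Quantiles}

Consider the hyperplanes $\{\lambda\in\R^j:u'\lambda=0\}$, where $u$ is a non-zero integer vector with $\|u\|_\infty\le N_j$. They cut $\R^j$ into finitely many open cones, whose closures we call \emph{cells}. Points at which all the forms $u'\lambda$ have the same signs (positive, negative or zero) lie in a common cell.

A function $\phi$ that is linear on every cell is determined by its gradients $v_c(\phi)$ on the cells $c$, and these depend linearly on $\phi$. Such functions form a finite-dimensional space. Let $\Pc_j$ be the closed convex cone of its concave members. For $\phi\in\Pc_j$ we have $\phi(\lambda)=\min_c\lambda'v_c(\phi)$, and we put
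\[
C(\phi)=\conv\{v_c(\phi)\}=\{\xi\in\R^j:\lambda'\xi\ge\phi(\lambda)\text{ for all }\lambda\}.
\]
For $j=0$ this is the single point of $\R^0$. We use three facts on relative interiors from Rockafellar (1970).
\begin{itemize}
\item[(R1)] $\ri C(\phi)$ is the set of convex combinations of the $v_c(\phi)$ with all weights positive (Theorem 6.9).
\item[(R2)] A point $\xi\in C(\phi)$ is in $\ri C(\phi)$ if and only if $\lambda'\xi=\phi(\lambda)$ implies $\phi(\lambda)+\phi(-\lambda)=0$ (Theorem 13.1).
\item[(R3)] Linear maps commute with $\ri$. If a hyperplane $M$ meets $\ri C$, then $\ri(M\cap C)=M\cap\ri C$ (Theorem 6.6 and Corollary 6.5.1).
\end{itemize}

\begin{lemma}\label{slice}
Let $\phi\in\Pc_j$ satisfy $\phi(\pm e_j)\le0$, and put $\psi(\mu)=\max_{b\in B_j(\mu)}\phi(\mu,b)$. Then $\psi\in\Pc_{j-1}$ and $C(\psi)=\{\xi:(\xi,0)\in C(\phi)\}$.
\end{lemma}

\begin{lemma}\label{lift}
Let $\phi$ be a bounded random element of $\Pc_j$, let $\A$ be a $\sigma$-algebra, and put $\bar\phi=\E[\phi\mid\A]\in\Pc_j$.

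\noindent\textbf{(i)} If $\xi\in\ri C(\phi)$ a.s., then $\E[\xi\mid\A]\in\ri C(\bar\phi)$ a.s.

\noindent\textbf{(ii)} If $\eta\in C(\bar\phi)$ is $\A$-measurable, there is an $\A\vee\sigma(\phi)$-measurable $\xi\in C(\phi)$ with $\E[\xi\mid\A]=\eta$. If $\eta\in\ri C(\bar\phi)$, we can take $\xi\in\ri C(\phi)$.
\end{lemma}

\begin{lemma}\label{outcome}
Suppose that for each target $t$ there is a $\G_{t-1}$-measurable continuous distribution function $F_t$ with $\E[F_t(x_j)\mid\G^j]=\tau_{(j)}$ for all $j$. Then the law is rationalisable, and strictly so if every $F_t$ is strictly increasing. If $\{O_s\}$ is stationary (and ergodic), then $\{(O_t,y_t)\}$ can be taken stationary (and ergodic).
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{law}}: \emph{(a) implies (b).} By (\ref{opt}), $\E[\lambda_ja_j(y_t)]=0$ for each $j$. Hence $\E[g(\lambda)]\le\E[\lambda'a(y_t)]=0$. Clearly (b) implies (c).

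\emph{(c) implies (d).} Suppose that $A=\{f_j(\sigma e_j)>0\}$ has positive probability for some $j$ and $\sigma\in\{-1,1\}$. Put $\lambda_i=0$ for $i<j$ and $\lambda_j=\sigma1_A$. For $i>j$, let $\lambda_i$ be the smallest maximiser of $f_i(\lambda_1,\ldots,\lambda_{i-1},\cdot)$ over $B_i(\lambda_1,\ldots,\lambda_{i-1})$. This is a bet with values in $\Lambda$. The vector $(\lambda_1,\ldots,\lambda_i)$ is $\G^i$-measurable and takes finitely many values, so for $i>j$,
\[
\E[g_i(\lambda_1,\ldots,\lambda_i)]=\E[f_i(\lambda_1,\ldots,\lambda_i)]=\E[g_{i-1}(\lambda_1,\ldots,\lambda_{i-1})].
\]
It follows that $\E[g(\lambda)]=\E[1_Af_j(\sigma e_j)]>0$, contrary to (c).

\emph{(d) implies (a).} The differences $a(y)-a(\tilde y)$ have entries in $\{-1,0,1\}$. Hence $g\in\Pc_d$, and $C(g)=\Delta$. Condition (d) says that $f_j(\pm e_j)\le0$. By backward induction with Lemma \ref{slice}, $g_j$ and $f_j$ have versions that are random elements of $\Pc_j$, and
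\begin{equation}\label{sl}
C(g_{j-1})=\{\xi:(\xi,0)\in C(f_j)\}.
\end{equation}
These elements are bounded, since all the polytopes lie in the unit cube $[-1,1]^j$. Also, $g_j$ is $\G^{j+1}$-measurable, where $\G^{d+1}=\G^d$.

We now move forward, starting from the point $\xi^0$ of $\R^0$. Suppose that $\xi^{j-1}\in C(g_{j-1})$ is $\G^j$-measurable. By (\ref{sl}) and Lemma \ref{lift}(ii), there is a $\G^{j+1}$-measurable $\xi^j\in C(g_j)$ with
\begin{equation}\label{fw}
\E[\xi^j\mid\G^j]=(\xi^{j-1},0).
\end{equation}
By iterated expectations, the final vector $\xi^d\in\Delta$ satisfies $\E[\xi^d_j\mid\G^j]=0$ for every $j$.

The distinct values among $x_1,\ldots,x_d$ cut $\R$ into intervals that are open on the left. The function $a$ is constant on each interval, and its values are the vertices of the simplex $\Delta$. Give each interval the corresponding barycentric weight of $\xi^d$. Spread this weight uniformly on a bounded interval and exponentially on an unbounded one. The resulting distribution function $F_t$ is continuous and $\G_{t-1}$-measurable, with $F_t(x_j)=\tau_{(j)}+\xi^d_j$. Lemma \ref{outcome} gives (a).

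\emph{Sufficiency in (ii).} The projection of $C(f_j)$ on its last coordinate is the interval $[f_j(e_j),-f_j(-e_j)]$. Condition (\ref{strict}) says that zero is in its relative interior. By (R3), this is equivalent to $\ri C(f_j)$ meeting the hyperplane $\{\xi_j=0\}$, and then
\begin{equation}\label{risl}
\ri C(g_{j-1})=\{\xi:(\xi,0)\in\ri C(f_j)\}.
\end{equation}
So the forward construction can be carried out with $\xi^j\in\ri C(g_j)$ at each step. All the barycentric weights of $\xi^d$ are then positive, and $F_t$ is strictly increasing.

\emph{Necessity in (ii).} Let $y_t$ rationalise the law strictly. By (i), (\ref{sl}) holds. Put $\xi^j=\E[(a_1(y_t),\ldots,a_j(y_t))\mid\G^{j+1}]$, so that (\ref{fw}) holds. Each of the intervals above has positive probability given $\G_{t-1}$, so $\xi^d\in\ri\Delta$. Suppose that $\xi^j\in\ri C(g_j)$. Lemma \ref{lift}(i) gives $(\xi^{j-1},0)\in\ri C(f_j)$. By (R3), this implies (\ref{strict}) for $j$, and (\ref{risl}) gives $\xi^{j-1}\in\ri C(g_{j-1})$. Backward induction completes the argument.

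Part (iii) is the last statement of Lemma \ref{outcome}. \hfill$\blacksquare$\medskip

\noindent\textbf{Proof of Lemma \ref{slice}}: This is a form of Fourier-Motzkin elimination. For fixed $\mu$, the map $b\mapsto\phi(\mu,b)$ is concave and piecewise affine, with all its breakpoints in the non-empty set $B_j(\mu)$. Its slope is $\phi(e_j)\le0$ near $+\infty$ and $-\phi(-e_j)\ge0$ near $-\infty$. Therefore $\psi(\mu)=\sup_{b\in\R}\phi(\mu,b)$. In particular, $\psi$ is finite, concave and positively homogeneous.

Fix $w$ and $n$ as in the definition of $B_j$. For an integer vector $u=(\tilde u,u_j)$ with $\|u\|_\infty\le N_j$,
\[
u'(\mu,w'\mu/n)=(n\tilde u+u_jw)'\mu/n,\qquad\|n\tilde u+u_jw\|_\infty\le2N_j^2=N_{j-1}.
\]
So, as $\mu$ ranges over the interior of a cell of $\R^{j-1}$, the point $(\mu,w'\mu/n)$ stays in one cell of $\R^j$. On that interior, $\psi$ is thus a maximum of finitely many linear functions. It is both convex and concave there, hence linear, and by continuity it is linear on the whole cell. Thus $\psi\in\Pc_{j-1}$.

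Finally, $(\xi,0)\in C(\phi)$ means that $\mu'\xi\ge\phi(\mu,b)$ for all $\mu$ and $b$. This is the same as $\mu'\xi\ge\psi(\mu)$ for all $\mu$. \hfill$\blacksquare$\medskip

\noindent\textbf{Proof of Lemma \ref{lift}}: (i) Use a regular conditional distribution of the finite-dimensional pair $(\xi,\phi)$, so that the following holds for all $\lambda$ at once. We have
\[
\lambda'\E[\xi\mid\A]-\bar\phi(\lambda)=\E[\lambda'\xi-\phi(\lambda)\mid\A]\ge0.
\]
If this is zero, then $\lambda'\xi=\phi(\lambda)$ with conditional probability one. By (R2), the same is true of $\phi(\lambda)+\phi(-\lambda)=0$, so $\bar\phi(\lambda)+\bar\phi(-\lambda)=0$. Now apply (R2) to $\bar\phi$.

(ii) Among the probability vectors $\theta$ with $\sum_c\theta_cv_c(\bar\phi)=\eta$, take the unique one of maximal entropy. It is $\A$-measurable by the measurable maximum theorem (Aliprantis and Border, 2006, Theorem 18.19). It is strictly positive whenever some feasible $\theta$ is. Put $\xi=\sum_c\theta_cv_c(\phi)$. Since $v_c$ is linear, $\E[\xi\mid\A]=\eta$. The last claim follows from (R1). \hfill$\blacksquare$\medskip

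\noindent\textbf{Proof of Lemma \ref{outcome}}: Let $\{U_t\}$ be i.i.d.\ uniform and independent of $\{O_s\}$. Put $y_t=F_t^{-1}(U_t)$ and $\F_s=\G_s\vee\sigma(U_r;r\le s)$. By independence, $F_{t,h}$ is the conditional average of $F_t$ given $\G_{t-h}$. Averaging preserves continuity and strict monotonicity, and (\ref{opt}) follows.

Under stationarity, write $F_0$ as a measurable function of $(O_{-1},O_{-2},\ldots)$ and use the same function for every $t$. Then $\{(O_t,y_t)\}$ is a factor of $\{(O_t,U_t)\}$. The latter process is stationary, and it is ergodic if $\{O_s\}$ is. \hfill$\blacksquare$

\section{Proofs of the Remaining Results}

When we number the forecasting dates of a target as $s=1,\ldots,H$, we write $\A_s=\G_{t-H-1+s}$ and denote the fan at date $s$ by $(x_{s,k})_{k\le K}$.\medskip

\noindent\textbf{Proof of Corollary \ref{one}}: For the first claim, apply Lemma \ref{outcome} with mass $\tau$ below all the forecasts and mass $1-\tau$ above them.

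Under (a), the variable $F_{t,h_{(j+1)}}(x_{j+1})-F_{t,h_{(j+1)}}(x_j)$ has mean zero given $\G^j$, and it has the sign of $x_{j+1}-x_j$. This gives (b).

Condition (b) is the absence of arbitrage for a single asset with prices $x_j$. By Dalang et al.\ (1990), an adapted process on finitely many dates is free of arbitrage if and only if it is a martingale under an equivalent measure, whose density can be chosen bounded. So (b) and (c) are equivalent.

Assume (b), and let $\vartheta(z)=1/(1+e^{-z})$. The process $\vartheta(x_j)$ also satisfies (b). The same theorem gives a $\G^H$-measurable $D$ with $0<D\le1$ and $\E[D(\vartheta(x_j)-\vartheta(x_H))\mid\G^j]=0$ for all $j$. On $[\min_jx_j-1,\max_jx_j+1]$ put
\[
F_t(z)=\tau+\min(\tau,1-\tau)\,D\,\big(\vartheta(z)-\vartheta(x_H)\big).
\]
This is strictly increasing, with values in $(0,1)$. Extend it with exponential tails and apply Lemma \ref{outcome} to obtain (a). \hfill$\blacksquare$\medskip

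\noindent\textbf{Proof of Corollary \ref{two}}: By (\ref{opt}), fans are strictly increasing. The intervals $(q_l^*,q^*_{l+1}]$ are disjoint and have probabilities $p_l=\tau_{l+1}-\tau_l$ given $\F_{t-h^*}$. The interval $(q_i,q_k]$ has probability $\tau_k-\tau_i$ given $\F_{t-h}$. Adding up the intervals contained in it gives (\ref{hall}).

Conversely, let $H=2$. The set $R_l$ of indices $i$ for which $(q_i,q_{i+1}]$ meets $(q_l^*,q_{l+1}^*]$ is a run of consecutive integers. For each run $R$ put $w_R=\sum_lp_l\Pr(R_l=R\mid\G_{t-2})$. Then $\sum_Rw_R=1$, and (\ref{hall}) says that
\[
\sum_{R\subset S}w_R\le\sum_{i\in S}p_i
\]
for every run $S$. Splitting into maximal runs extends this to all $S\subset\{0,\ldots,K\}$.

By the supply-demand theorem (Gale, 1957), these inequalities guarantee probability vectors $(\theta_{R,i})_{i\in R}$ with $\sum_{R\ni i}w_R\theta_{R,i}=p_i$ for all $i$. The solution of least norm is $\G_{t-2}$-measurable. Place the mass $p_l\theta_{R_l,i}$ continuously on $(q_l^*,q_{l+1}^*]\cap(q_i,q_{i+1}]$, and apply Lemma \ref{outcome}. \hfill$\blacksquare$\medskip

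\noindent\textbf{Proof of Corollary \ref{many}}: Let $\rho=\tau_1/((H-2)\tau_2+\tau_1)$, so that $(H-1)\rho\le1$. Independently for each target, draw $J$ with $\Pr(J=i)=\rho$ for $i=2,\ldots,H$, and $J=0$ otherwise. The fan at date 1 is $(0,3)$. If $J=0$, all later fans are $(1,3)$. If $J=i\ge2$, the fan at date $i$ is $(-i,-1)$ and the other later fans are $(-i,3)$. Thus $J$ is revealed at date 2. A rationalising outcome would satisfy
\[
\tau_1=\Pr(y_t\le0)\ge\sum_{i=2}^H\Pr(J=i,\,y_t\le-1)=(H-1)\rho\tau_2>\tau_1,
\]
which is impossible.

Now place the masses $\tau_1$, $\tau_2-\tau_1$ and $1-\tau_2$ uniformly on $(0,1]$, $(1,3]$ and $(3,4]$ if $J=0$. Otherwise place them on $(-J-1,-J]$, $(-J,-1]$ and $(3,4]$. This satisfies (\ref{opt}) at all dates except the first. To drop a date $i\ge2$ instead, move the middle mass to $(0,3]$ on the event $\{J=i\}$. Then $\Pr(y_t\le0)=(H-2)\rho\tau_2+\rho\tau_1=\tau_1$ and $\Pr(y_t\le3)=\tau_2$, so (\ref{opt}) holds at all dates except $i$. \hfill$\blacksquare$\medskip

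\noindent\textbf{Proof of Theorem \ref{test}}: (i) Under $H_0$, the choice $\pi_t=a_t(y_t)$ is feasible in (\ref{stat}). Fix $j$ and write $h=h_{(j)}$. The vector $\zeta_{t-h}a_{t,j}(y_t)$ is $\F_t$-measurable and has mean zero given $\F_{t-h}$. Within each residue class of $t$ modulo $h$, these vectors are therefore orthogonal. The Cauchy-Schwarz inequality over the $h$ classes gives
\[
\E\Big\|\sum_{t=1}^P\zeta_{t-h}a_{t,j}(y_t)\Big\|^2\le hP\tau_{(j)}(1-\tau_{(j)}).
\]
So $\E[\widehat U]\le v$, and Markov's inequality applies.

(ii) By Theorem \ref{law} and stationarity, some bet on target 0 has $\E[g(\lambda)]>0$. We have $|g(\lambda)-g(\tilde\lambda)|\le\|\lambda-\tilde\lambda\|_1$. By A3, we may therefore take $\lambda_j=\langle b_j,\zeta^*_{-h_{(j)}}\rangle$ for some $b_1,\ldots,b_d$, not all zero.

Put $\lambda_{t,j}=\langle b_j,\zeta_{t-h_{(j)}}\rangle$, and let $g^{(t)}$ be the function $g$ of target $t$. If $(\pi_t)$ attains the minimum in (\ref{stat}), then
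\[
\frac1P\sum_{t=1}^Pg^{(t)}(\lambda_t)\le\frac1P\sum_{t=1}^P\lambda_t'\pi_t\le\Big(\sum_j\|b_j\|^2\Big)^{1/2}\Big(\frac{\widehat U}{P}\Big)^{1/2}.
\]
By A3 and the ergodic theorem, the left side converges a.s.\ to $\E[g(\lambda)]>0$.

It remains to check the claim about (\ref{kernel}). Let $\kappa_\ell$ be the feature map of the Gaussian kernel on $\ell$ consecutive observations. Put $\zeta_s^*=(2^{-\ell/2}\kappa_\ell(O_s,\ldots,O_{s-\ell+1}))_{\ell\ge1}$, and let $\zeta_s$ keep only the blocks with $\ell\le s+H$. Then (\ref{kernel}) and A1 hold, and $\|\zeta_s-\zeta_s^*\|^2=2^{-(s+H)}$. Functions of finitely many lags are dense in $L^1(\G_0)$. The Gaussian reproducing kernel space is dense in $L^1$ of any finite measure on a Euclidean space (Steinwart and Christmann, 2008, Theorem 4.63). This gives A3. \hfill$\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{complete}}: Fix a target, and let $F$ be the distribution function constructed in the proof of Theorem \ref{law}. Put $\gamma=\min_{0\le k\le K}(\tau_{k+1}-\tau_k)\le1/2$ and $\varepsilon_s=\varepsilon(\gamma/4)^s$. Then
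\[
\sum_{s}\varepsilon_s<\varepsilon,\qquad\sum_{r>s}\varepsilon_r<\gamma\varepsilon_s/2.
\]
Starting from $M_{H+1}=F$, we define $M_s=(1-\varepsilon_s)M_{s+1}+\varepsilon_sG_s$ for $s=H,\ldots,1$. Here $G_s$ is a continuous, strictly increasing, $\A_s$-measurable distribution function, chosen as follows.

Since $\sup|M_{s+1}-F|\le\sum_{r>s}\varepsilon_r$, the errors
\[
\delta_{s,k}=\E[M_{s+1}(x_{s,k})\mid\A_s]-\tau_k
\]
are smaller than $\gamma\varepsilon_s/2$ in absolute value. The numbers $\tau_k-(1-\varepsilon_s)\delta_{s,k}/\varepsilon_s$ therefore lie in $(0,1)$ and are strictly increasing in $k$, as are the $x_{s,k}$. Let $G_s$ take these values at the points $x_{s,k}$, with $G_s(x_{s,1}-\varepsilon)<\tau_1$ and $G_s(x_{s,K}+\varepsilon)>\tau_K$. Linear interpolation with exponential tails gives a measurable choice. By construction,
\begin{equation}\label{Ms}
\E[M_s(x_{s,k})\mid\A_s]=\tau_k\quad\text{for all }s,k.
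\end{equation}

After each date $s<H$, toss an independent coin with success probability $\varepsilon_s$, and reveal it at date $s+1$. If the first success follows date $s$, draw $y_t$ from $G_s$ and replace all later fans by the quantiles of $G_s$. If there is no success, draw $y_t$ from $M_H$ and keep the forecasts. The draw uses an independent uniform variable that is revealed at time $t$.

Do this for every target. Let $\F_u$ be generated by the original $\G_u$ and by all coins and uniforms revealed up to time $u$. At date $s$, the conditional distribution of $y_t$ is $\E[M_s\mid\A_s]$ if there has been no success. It is $G_r$ if the first success followed date $r<s$. Both are continuous and strictly increasing, so (\ref{Ms}) shows that the new law is strictly rationalisable. The other two properties hold by construction. Stationarity and ergodicity are preserved as in Lemma \ref{outcome}.

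A sample contains forecasts of at most $P+2H$ targets. The old and new samples thus differ with probability at most $(P+2H)\varepsilon$. A level $\alpha$ test therefore rejects the old law with probability at most $\alpha+(P+2H)\varepsilon$. Let $\varepsilon\to0$. \hfill$\blacksquare$\medskip

\noindent\textbf{Proof of Corollary \ref{partial}}: The new function $g$ still belongs to $\Pc_d$, with $C(g)=\Delta$, but it is now $\G_t$-measurable. Repeat the proof of Theorem \ref{law}(i) with $\G^{d+1}=\G_t$. This gives $\xi^d\in\Delta$ with $\E[\xi_j^d\mid\G^j]=0$.

Choose one point of $S_t$, measurably, in each interval of constancy of $a$ that meets $S_t$. Using $U_t$, draw $y_t$ from these points with the barycentric weights of $\xi^d$. With $\F_s$ as in Lemma \ref{outcome}, we get $\E[a_j(y_t)\mid\F_{t-h_{(j)}}]=0$. The proof of Theorem \ref{test} is unchanged. \hfill$\blacksquare$\medskip

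\noindent\textbf{Proof of Theorem \ref{power}}: Let $\psi(u)=(1-\tau)(u^+)^{p-1}-\tau(u^-)^{p-1}$. A forecast $x$ is optimal if and only if $\psi(x-y_t)$ has conditional mean zero.

(i) Let $V$ equal $(1-\tau)^{-1/(p-1)}$ or $-\tau^{-1/(p-1)}$, each with probability one half. Put $Q_m(z)=\E[\psi(z+mV)]=m^{p-1}Q_1(z/m)$. The function $Q_1$ is continuous and strictly increasing, with $Q_1(0)=0$ and $Q_1'(0)>0$. Hence there are positive $m_0,c_1,c_2$ such that
\[
c_1m^{p-2}|z|\le|Q_m(z)|\le c_2m^{p-2}|z|\qquad\text{for }m\ge m_0,\ |z|\le2c+1.
\]
Since $p\ne2$, we can choose $m_1,\ldots,m_H\ge m_0$ such that $m_s^{p-2}$ decreases in $s$ and
\[
c_1\varepsilon^2m_s^{p-2}/H\ \ge\ c_2(2c+1)m_{s+1}^{p-2}\qquad\text{for }s<H.
\]
Put $M_H(z)=Q_{m_H}(z-x_H)$, and for $s=H-1,\ldots,1$ put
\[
M_s(z)=(1-\varepsilon/H)M_{s+1}(z)+(\varepsilon/H)\,Q_{m_s}(z-x_s-z_s).
\]
Here $z_s\in[-\varepsilon,\varepsilon]$ is the $\A_s$-measurable solution of $\E[M_s(x_s)\mid\A_s]=0$. It exists by the intermediate value theorem, because
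\[
|M_{s+1}(x_s)|\le c_2(2c+1)m_{s+1}^{p-2}\le(\varepsilon/H)\,|Q_{m_s}(\pm\varepsilon)|.
\]

Toss coins as in the proof of Theorem \ref{complete}, now with success probability $\varepsilon/H$. If the first success follows date $s$, report $x_s+z_s$ at all later dates and set $y_t=x_s+z_s-m_sV_t$. If there is no success, set $y_t=x_H-m_HV_t$. The $V_t$ are independent copies of $V$, revealed at time $t$. Before a success, the conditional mean of $\psi(x_s-y_t)$ is $\E[M_s(x_s)\mid\A_s]=0$. After a first success following date $r$, the corresponding mean for the new forecast is $Q_{m_r}(0)=0$. So all the new forecasts are optimal.

(ii) Let $Q(z)$ be the mean of $\psi(z-y_t)$ given the forecaster's information when $x_{j+1}$ is issued. Then $Q(x_{j+1})=0$ and $\E[Q(x_j)\mid\G^j]=0$. The slopes of $Q$ lie between $\min(\tau,1-\tau)$ and $\max(\tau,1-\tau)$, so $-Q(x_j)=\nu r$ for a random $\nu$ in that range. Thus $\E[\nu r^+\mid\G^j]=\E[\nu r^-\mid\G^j]$, which gives both inequalities. \hfill$\blacksquare$\medskip

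\noindent\textbf{Proof of Corollary \ref{jumps}}: Condition on the forecaster's information at a date when $(q_1,q_2]$ is marked. Let $A$ be the event that there is a further jump and that it is downward. On $A$, the upper end of the next marked interval is at most $q_1$. Applying (\ref{opt}) at the date of that jump gives
\[
\beta=\Pr(y_t\le q_1)\ge(1-\beta)\Pr(A).
\]
The same bound holds for upward jumps. Iteration proves the inequality.

For sharpness, let the $y_t$ be i.i.d.\ uniform, and put $\rho=\beta^2/((1-\beta)(1-2\beta))<1/2$. Given the current interval $(q_1,q_2]$, send the signal `down' if $y_t\le q_1$ and `up' if $y_t>q_2$. If $y_t\in(q_1,q_2]$, send each signal with probability $\rho$, and otherwise stop sending signals for good.

Each signal has probability $\beta/(1-\beta)$. After `down', the posterior $(1-\beta)$-quantile is $q_1$. After `up', the posterior $\beta$-quantile is $q_2$. So every signal produces a jump, and the construction can be repeated with the new continuous posterior. Once the signals stop, there are no more jumps. \hfill$\blacksquare$

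\end{document}
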